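\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\IP{{\mathbb P}}
\def\IR{{\mathbb R}}
\def\IT{{\mathbb T}}
\def\IZ{{\mathbb Z}}
\def\EE{{\rm E}}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cC{{\cal C}}
\def\cD{{\cal D}}
\def\cE{{\cal E}}
\def\cH{{\cal H}}
\def\cI{{\cal I}}
\def\cJ{{\cal J}}
\def\cO{{\cal O}}
\def\cV{{\cal V}}
\def\ve{\varepsilon}
\def\sP{{\sf P}}
\def\sL{{\sf L}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf ON THE TAILS OF THE DISCONNECTION TIME OF A DISCRETE CYLINDER AND THE ROUGHNESS OF THE FIRST INTERFACE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

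\begin{abstract}
Let $T_N$ be the time at which simple random walk disconnects the cylinder $(\IZ/N\IZ)^d\times\IZ$, $d\ge 2$. It is known that $T_N/N^{2d}$ converges in law. We determine the exponential cost of early and of late disconnection, with exact constants, at all times much larger than $N^d$, which is the order of the shortest time in which disconnection is possible. The constants are expressed through the critical level $u_*$ of random interlacements. We also show that the interface present at time $T_N$ is nowhere flat on any mesoscopic scale. In particular its height is at least $N$, up to a power of $\log N$. For $d=2,3,4$ this is the order suggested by the Weinrib--Halperin prediction for the correlation length.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This article is about the way a simple random walk cuts a large discrete cylinder in two. The typical time this takes is now understood. We address two questions which the limit law leaves open: how unlikely it is that the cut occurs much earlier or much later, and what the cut looks like when it first appears.

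\medskip
We first describe the setting. For $d\ge2$ and $N\ge3$ let
\begin{equation}\label{0.1}
E=\IT\times\IZ,\quad\mbox{with } \IT=(\IZ/N\IZ)^d,
\end{equation}
and let $X$ be simple random walk on $E$, started at the origin under $P$. A finite subset of $E$ is called an \emph{interface} when it separates the two ends of $E$. The disconnection time $T_N$ is the first $n$ such that the trace $X_{[0,n]}$ is an interface.

Dembo and Sznitman \cite{DS} showed that $T_N=N^{2d+o(1)}$. Sznitman \cite{SzUp,SzDom} proved that $T_N$ is of order $N^{2d}$, by comparing the walk with the random interlacements of \cite{SzRI} on $\IZ^{d+1}$. He asked whether
\begin{equation}\label{0.2}
T_N/N^{2d}\ \mbox{ converges in law to }\ \zeta\big(u_*/\sqrt{d+1}\big).
\end{equation}
Here $u_*$ is the critical level for percolation of the vacant set of random interlacements on $\IZ^{d+1}$, and $\zeta(b)$ is the first time at which the local time of a Brownian motion reaches $b$ at some point. The sharpness of this phase transition was proved by Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira \cite{DGRST}, and the proof of (\ref{0.2}) was completed by Li, Liu and Wang \cite{LLW}.

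\medskip
Our first result, Theorem \ref{theo1.1}, describes the law of $T_N$ away from the scale $N^{2d}$. As $N\to\infty$,
\begin{align}
\log P[T_N\le t]&\sim-\frac{u_*^2}{2(d+1)}\;\frac{N^{2d}}{t},&&\mbox{when } N^d\ll t\ll N^{2d},\label{0.3}\\[1ex]
\log P[T_N> t]&\sim-\frac{2(d+1)\,j_0^2}{u_*^2}\;\frac{t}{N^{2d}},&&\mbox{when } t\gg N^{2d},\label{0.4}
\end{align}
where $j_0$ is the first positive zero of the Bessel function $J_0$. The ratios may diverge arbitrarily slowly, and there is no upper restriction on $t$ in (\ref{0.4}). An interface meets every vertical line, so $T_N\ge N^d-1$, and the range in (\ref{0.3}) cannot include all $t$ of order $N^d$. We also obtain the convergence of exponential moments up to their exact abscissa, and in particular
\begin{equation}\label{0.5}
\EE[T_N]\sim\frac{11\,u_*^2}{48\,(d+1)}\,N^{2d}.
\end{equation}

Our second result concerns the geometry at time $T_N$, when the vacant set near the cut is critical. Theorem \ref{theo1.2} shows that, with high probability, every plate in the cylinder with a mesoscopic thickness $h$ and width $h(\log N)^c$ is at that time still pierced by a path avoiding the walk. As a consequence, with high probability,
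\begin{equation}\label{0.6}
\mbox{every interface contained in $X_{[0,T_N]}$ has height at least } N(\log N)^{-c'}.
\end{equation}
The plates of thickness $h$ even remain pierced until the maximal occupation density of a horizontal layer has increased by a further $h^{-(d-1)/2}$. This exponent corresponds to the value $\nu=2/(d-1)$ of the correlation length exponent predicted in dimension $d+1<6$, see \cite{WH,Wei,CDPR}. If the prediction is correct, the critical window at scale $N$ has width $N^{-(d-1)/2}$. This is also the variation of the occupation density across $N$ layers, so one expects (\ref{0.6}) to be sharp up to logarithms for $d=2,3,4$.

We do not prove a matching upper bound in (\ref{0.6}). Nor do we decide whether the vacant set percolates at $u_*$, which is the other open question recorded in \cite{SzDom}.

\medskip
We now comment on the proofs and on the earlier work they use. The link between the walk and percolation is a notion of good point, near which the connectivity of the vacant set is governed at all times by the occupation density of a small box. It is a variant of the good boxes of \cite{SzDisc}, which were brought to the cylinder in \cite{LLW}, and it rests on the soft local times of \cite{PT,CGPV}.

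If disconnection occurs by time $t=wN^d$, then most vertical columns contain a box of density almost $u_*$. We bound the probability of this event by a spectral estimate, after making the vertical direction periodic as in \cite{DV}. The constant in (\ref{0.3}) comes from a sharp one-dimensional Sobolev inequality. For the lower bound the walk seals the cylinder one patch at a time, each patch being treated by a tilted walk in the spirit of \cite{Li}. The closest earlier results are the capacity bounds for the disconnection of a box in $\IZ^{d+1}$ in \cite{SzDisc,Li}, and the study of biased walks on the cylinder in \cite{Win,LLW}.

For (\ref{0.4}) the work lies in the lower bound. We concatenate an unlimited number of pieces along which the vertical local time stays subcritical. The Bessel zero enters through the Ray--Knight theorem, as it does in \cite{BB}.

The proof of (\ref{0.6}) uses no estimate on the rate of convergence in (\ref{0.2}). It is a version of the argument of Harris and of Chayes, Chayes, Fisher and Spencer \cite{CCFS}: an event at scale $h$ hardly notices a change of level of order $h^{-(d-1)/2}$. If crossings at scale $h$ were rare at time $T_N$, they would already have been rare at a slightly lower level, and the cylinder would have been disconnected earlier.

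\medskip
The article is organized as follows. Section 1 fixes notation, recalls the results we use and states the theorems. Section 2 introduces good points. Sections 3 and 4 prove the upper and the lower bound in (\ref{0.3}). Section 5 proves (\ref{0.4}) and (\ref{0.5}). Section 6 deals with roughness and ends with some open problems.

\medskip
The letters $c,c'$ stand for positive constants which depend only on $d$. The letters $C,C'$ stand for positive constants which may also depend on the parameters fixed in the argument at hand, but never on $N$, $L$ or $t$. Their values may change from line to line.

\section{Some notation and the main results}

In this section we set up notation and list the known facts on which we rely. We then state the main results and outline the steps of their proofs.

\medskip
We write $D=d+1$, and $e_D$ for the vertical unit vector. The closed ball and the sphere for the $\ell^\infty$-distance, in $E$ or in $\IZ^D$, are $B(x,r)$ and $S(x,r)$. The outer boundary of $U$ is $\partial U$. Balls of radius less than $N/4$ in $E$ are identified with balls of $\IZ^D$. We denote by $P_x$ and $\EE_x$ the law and the expectation for the walk started at $x$, by $Z$ its vertical component, and by $V_n=E\setminus X_{[0,n]}$ its vacant set. The law of $T_N$ does not depend on the starting point.

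For a finite set $A$ we write $\langle f\rangle_A$ for the average of $f$ over $A$. The occupation densities of $A$ and of the layers are
\begin{equation}\label{1.1}
\ell_n(A)=\frac1{|A|}\sum_{k=0}^n1\{X_k\in A\},\qquad \ell^z_n=\ell_n(\IT\times\{z\}),\qquad \ell_n^*=\max_z\ell^z_n .
\end{equation}
We set $\tau^z(a)=\inf\{n;\,\ell^z_n\ge a\}$ and $\tau(a)=\inf\{n;\,\ell^*_n\ge a\}$. With $\sP$ the transition operator of the walk and $\|\cdot\|$ the $\ell^2$-norm, the Dirichlet form is $\cE(f)=\langle f,(I-\sP)f\rangle=\frac1{2D}\|\nabla f\|^2$, each edge being counted once.

\medskip
Let $(B_s)$ be a Brownian motion with law $W$ and local time $\sL(a,s)$, and let $\zeta(b)=\inf\{s;\,\sup_a\sL(a,s)\ge b\}$. The law of $Z$ does not depend on $N$. By the invariance principle for local times \cite{Bor}, as $j\to\infty$,
\begin{equation}\label{1.2}
\big(j^{-1}Z_{[sj^2]},\ j^{-1}N^d\ell^{[aj]}_{[sj^2]}\big)\ \longrightarrow\ \big(B_{s/D},\ D\,\sL(a,s/D)\big)
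\end{equation}
in law, for locally uniform convergence in $(a,s)$. In particular $\tau(j/N^d)/j^2$ converges in law to $\zeta(1/\sqrt D)$. We will use the formula of Borodin and Eisenbaum, see \cite{Eis} and Section 7 of \cite{SzDom}:
\begin{equation}\label{1.3}
\EE^W\big[e^{-\theta^2\zeta(b)/2}\big]=\frac{\theta b}{\sinh^2(\theta b/2)}\;\frac{I_1(\theta b/2)}{I_0(\theta b/2)} .
\end{equation}

For a finite $A\subseteq\IZ^D$ we denote by $e_A$, $\bar e_A$ and ${\rm cap}(A)$ its equilibrium measure, normalized equilibrium measure and capacity. The interlacement at level $u$ on $\IZ^D$ is $\cI^u$, its complement is $\cV^u$, and their law is $\IP$. The trace of $\cI^u$ on $A$ is that of independent walks started from $\bar e_A$, whose number is a Poisson process in $u$ with rate ${\rm cap}(A)$. Each site of $A$ receives on average $u$ visits.

We use the main theorem of \cite{DGRST} in the following form. For $0<u<u'<u_*<v$ there is $\beta>0$ such that, for large $L$, each of the following events has probability at least $1-e^{-L^\beta}$:
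\begin{equation}\label{1.4}
\begin{array}{l}
\mbox{no path in $\cV^v$ joins $B(0,L)$ to $S(0,2L)$;}\\[0.5ex]
\mbox{$\cV^{u'}\cap B(0,L)$ contains a connected set of diameter at least $L/5$;}\\[0.5ex]
\mbox{any two connected subsets of $\cV^{u'}\cap B(0,2L)$ of diameter at least $L/5$}\\
\quad\mbox{are joined by a path in $\cV^u\cap B(0,4L)$.}
\end{array}
\end{equation}

Here are the main results. We set $\lambda_*=2Dj_0^2/u_*^2$.

\begin{theorem}\label{theo1.1} $(d\ge2)$

\medskip
Let $t_N$ be positive integers. If $t_N/N^d\to\infty$ and $t_N/N^{2d}\to0$, then
\begin{equation}\label{1.5}
\lim_N\ \frac{t_N}{N^{2d}}\,\log P[T_N\le t_N]=-\frac{u_*^2}{2D}.
\end{equation}
If $t_N/N^{2d}\to\infty$, then
\begin{equation}\label{1.6}
\lim_N\ \frac{N^{2d}}{t_N}\,\log P[T_N>t_N]=-\lambda_* .
\end{equation}
Moreover $\EE[\exp\{\lambda T_N/N^{2d}\}]$ converges to $\EE^W[\exp\{\lambda\zeta(u_*/\sqrt D)\}]<\infty$ when $\lambda<\lambda_*$, and is infinite for large $N$ when $\lambda>\lambda_*$.
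\end{theorem}

For the second theorem let $\Lambda=\lceil(\log N)^2\rceil^{200D}$. An \emph{$h$-plate} is a translate of $[0,\Lambda h]^d\times[0,h]$, or of its image under a permutation of the coordinates. It is \emph{pierced at time $n$} if it contains a path in $V_n$ joining its two large faces.

\begin{theorem}\label{theo1.2} $(d\ge2)$

\medskip
The following holds with probability tending to $1$ as $N\to\infty$. For every integer $h$ with $\log N\le h\le N/\Lambda^2$, every $h$-plate in $E$ is pierced at all times $n$ such that
\begin{equation}\label{1.7}
\ell^*_n\le\ell^*_{T_N}+h^{-(d-1)/2}.
\end{equation}
\end{theorem}

A subset of $X_{[0,T_N]}$ which lies between heights $z$ and $z+h$ is not an interface if some horizontal $h$-plate between these heights is pierced at time $T_N$. So Theorem \ref{theo1.2} implies (\ref{0.6}).

\medskip
The proofs consist of the following steps.
\begin{itemize}
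\item[a)] We define good points and show that bad points are rare and essentially independent, cf.~Proposition \ref{prop2.2}.
\item[b)] We prove the upper bound in (\ref{1.5}) by a spectral estimate, cf.~Proposition \ref{prop3.3}.
\item[c)] We prove the lower bound in (\ref{1.5}) by a change of measure, cf.~Proposition \ref{prop4.1}.
\item[d)] We show that the exponential moments beyond $\lambda_*$ are infinite, cf.~Proposition \ref{prop5.1}. Submultiplicativity then gives (\ref{1.6}).
\item[e)] We compare the walk with random interlacements at the precision $N^{-(d-1)/2}\log N$, cf.~Lemma \ref{lem6.1}, and prove Theorem \ref{theo1.2}.
\end{itemize}

\section{Good points}

This section carries out step a). We fix $0<u<u_1<u_2<u_*<v$, where $u_1,u_2$ divide $[u,u_*]$ into three equal parts.

\medskip
Given integers $L\ge1$ and $K\ge100D$ with $10KL\le N$, we attach to $x\in E$ the sets
\begin{equation}\label{2.1}
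B_x=x+[0,L)^D\ \subseteq\ A_x=B(x,5L)\ \subseteq\ U_x=\{x';\,|x'-x|<KL\},
\end{equation}
the last one being a Euclidean ball. Let $\sigma_x(a)=\inf\{n;\,\ell_n(B_x)>a\}$. We call $x$ \emph{good} if the following hold, and \emph{bad} otherwise:
\begin{align}
&\mbox{no path in $V_{\sigma_x(v)}$ joins $B(x,L)$ to $S(x,2L)$;}\label{2.2}\\
&\mbox{$V_{\sigma_x(u_2)}\cap B(x,L)$ contains a connected set of diameter at least $L/5$;}\label{2.3}\\
&\mbox{any two connected subsets of $V_{\sigma_x(u_1)}\cap B(x,2L)$ of diameter at least $L/5$}\label{2.4}\\[-0.5ex]
&\quad\mbox{are joined by a path in $V_{\sigma_x(u)}\cap B(x,4L)$;}\nonumber\\
&\sigma_{x+Le_D}(u_2)\ge\sigma_x(u_1).\label{2.5}
\end{align}
A \emph{column} is a set $\{(y,iL);\,i\in\IZ\}$ with $y\in\IT$. We say that $x$ is \emph{reached} by time $n$ if $X_{[0,n]}$ meets $A_x$.

\begin{lemma}\label{lem2.1}
Suppose that in some column every point $x$ reached by time $n$ is good and satisfies $\ell_n(B_x)\le u$. Then $T_N>n$.
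\end{lemma}

\begin{proof}
Let $x_i$, $i\in\IZ$, be the points of the column. If $x_i$ is reached, let $C_i$ be a set as in (\ref{2.3}). Since $n<\sigma_{x_i}(u)$, we have $C_i\subseteq V_n$. If $x_i$ is not reached, let $C_i=B(x_i,L)$.

When one of $x_i,x_{i+1}$ is not reached, $C_i$ and $C_{i+1}$ both lie in a box contained in $V_n$. Otherwise both lie in $V_{\sigma_{x_i}(u_1)}\cap B(x_i,2L)$, by (\ref{2.5}), and (\ref{2.4}) joins them in $V_n$. So all the $C_i$ belong to one component of $V_n$.
\end{proof}

An \emph{excursion at $x$} is a piece of the path which runs from an entrance in $A_x$ to the next exit from $U_x$. The following excursion begins at the next return to $A_x$. Whether $x$ is good depends only on the sequence of excursions at $x$. Let $Q_x$ be the law of the walk started from $\bar e_{A_x}$ and stopped when it exits $U_x$.

We recall a classical estimate on harmonic measure, see Section 2.1 of \cite{Law}. Given $\kappa>0$, if $K$ is large enough, then for all $L$ and all $x'\in\partial U_x$,
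\begin{equation}\label{2.6}
\begin{array}{l}
\mbox{the walk from $x'$, conditioned to enter $A_x$ before it returns to $U_x^c$, has an}\\
\mbox{entrance law whose density with respect to $\bar e_{A_x}$ lies in $[1-\frac\kappa2,1+\frac\kappa2]$.}
\end{array}
\end{equation}

We call $\cC\subseteq E$ \emph{separated} if the sets $U_x\cup\partial U_x$, $x\in\cC$, are disjoint. A random path is \emph{$\kappa$-regular} for $\cC$ if it starts outside these $U_x$, visits each $A_x$, $x\in\cC$, infinitely often, and has the following property. Given the previous excursions at points of $\cC$, and the point $x$ at which the next one occurs, this next excursion has a density in $[1-\kappa,1+\kappa]$ with respect to $Q_x$.

Assume (\ref{2.6}), and decompose the path at its last visit to $U_x^c$ before it enters $A_x$. This shows that simple random walk started outside the $U_x$ is $\kappa$-regular. The same is true for any irreducible recurrent nearest-neighbor chain which moves like simple random walk on the sets $U_x\cup\partial U_x$.

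\begin{proposition}\label{prop2.2} $(0<u<u_*<v)$

\medskip
There exist $\kappa,\beta\in(0,1)$, and $K$ for which {\rm(\ref{2.6})} holds, such that the following is true for large $L$. For any separated set $\cC$ and any $\kappa$-regular path, list the points of $\cC$ in the order in which they are reached. Then the indicators that these points are bad are stochastically dominated by independent Bernoulli variables with parameter $e^{-L^\beta}$.
\end{proposition}

\begin{proof}
Let $\Pi_x$, $x\in\cC$, be independent Poisson point processes of pairs (excursion, label), with intensity ${\rm cap}(A_x)\,Q_x\otimes ds$. We generate the excursions of the path by the method of soft local times, see Section 4 of \cite{PT}. At each step we first choose the point $x$, using auxiliary randomness. We then raise the soft local time of $x$ by a multiple of the density of the next excursion, until its graph meets a new point of $\Pi_x$. That point is the next excursion. Since the densities lie in $[1-\kappa,1+\kappa]$, there is for each $x$ an increasing sequence $s_m$, with $s_0=0$, such that
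\begin{equation}\label{2.7}
\begin{array}{l}
\mbox{the first $m$ excursions at $x$ include all points of $\Pi_x$ with label at most}\\
\mbox{$(1-\kappa)s_m$, and have labels at most $(1+\kappa)s_m$.}
\end{array}
\end{equation}
The process $\Pi_x$ is not inspected before $x$ is first chosen. Hence the $\Pi_x$, recentered and listed in order of first use, are i.i.d. It thus suffices to find an event depending only on $\Pi_x$, of probability at least $1-e^{-L^\beta}$, on which $x$ is good.

\medskip
Let $\cJ^s$ be the trace on $A_x$ of the excursions of $\Pi_x$ with label at most $s$, and let $\omega^s(x')$ be the occupation density they produce in $B_{x'}$, for $x'\in\{x,x+Le_D\}$. The equilibrium potential of $A_x$ equals $1$ on $A_x$, and killing outside $U_x$ lowers it there by at most $cK^{2-D}$. So the mean of $\omega^s(x')$ lies between $s(1-cK^{2-D})$ and $s$. The time an excursion spends in $B_{x'}$ has exponential tails at scale $L^2$, and ${\rm cap}(A_x)$ is of order $L^{D-2}$. We apply the exponential Chebyshev inequality on a grid of values of $s$ and use monotonicity. For $K$ large in terms of $\kappa$, we find that with probability at least $1-Ce^{-C'L}$,
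\begin{equation}\label{2.8}
|\omega^s(x')-s|\le\kappa,\quad\mbox{for all $s\le2v$ and $x'\in\{x,x+Le_D\}$.}
\end{equation}

Assume (\ref{2.8}), with $\kappa$ small. Let $a\in[u,v]$, and suppose that $\sigma_{x'}(a)$ falls in the $m$-th excursion at $x$. By (\ref{2.7}) and (\ref{2.8}),
\[
(1-\kappa)s_{m-1}\le a+\kappa\quad\mbox{and}\quad(1+\kappa)s_m\ge a-\kappa .
\]
At most one label lies in $((1+\kappa)s_{m-1},(1-\kappa)s_m]$, whereas by (\ref{2.8}) each subinterval of $[0,2v]$ of length $3\kappa$ contains a label. Hence $(1-\kappa)s_m\le(1+\kappa)s_{m-1}+6\kappa$. It follows that $s_{m-1}$ and $s_m$ are within $C\kappa$ of $a$. For a suitable $\delta=C\kappa$, with $C$ depending only on $v$, we thus have
\begin{equation}\label{2.9}
\cJ^{a-\delta}\subseteq X_{[0,\sigma_{x'}(a)]}\cap A_x\subseteq\cJ^{a+\delta}.
\end{equation}
Since $s_m$ increases with $m$, we also obtain (\ref{2.5}) when $\kappa$ is small.

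\medskip
Next consider the excursions at $x$ of the interlacement trajectories, taken in order of increasing level. By (\ref{2.6}), each has a conditional density in $[1-\kappa,1+\kappa]$ with respect to $Q_x$. They can therefore also be generated from $\Pi_x$, with (\ref{2.7}) valid for another sequence $s_m$. At a fixed level $a\in[u,v]$ the trajectories produce in $B_x$ a density within $\kappa$ of $a$, except with probability $Ce^{-C'L}$. As above, we then have on (\ref{2.8})
\begin{equation}\label{2.10}
\cJ^{a-\delta}\subseteq\cI^a\cap A_x\subseteq\cJ^{a+\delta}.
\end{equation}

Choose $\kappa$ so small that $u+2\delta<u_1-2\delta$ and $u_2+2\delta<u_*<v-2\delta$. We use (\ref{1.4}) and (\ref{2.10}) at these four levels. For some $\beta\in(0,1)$ and large $L$, the following event then has probability at least $1-e^{-L^\beta}$: (\ref{2.8}) holds, and (\ref{2.2})--(\ref{2.4}) hold with $V_{\sigma_x(v)}$, $V_{\sigma_x(u_2)}$, $V_{\sigma_x(u_1)}$, $V_{\sigma_x(u)}$ replaced by the complements of $\cJ^{v-\delta}$, $\cJ^{u_2+\delta}$, $\cJ^{u_1-\delta}$, $\cJ^{u+\delta}$. This event depends only on $\Pi_x$, and by (\ref{2.9}) it makes $x$ good.
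\end{proof}

\section{Early disconnection: the upper bound}

This section is devoted to step b). We begin with two analytic lemmas. For an integer $H\ge3$ we write $E_H=\IT\times(\IZ/H\IZ)$.

\begin{lemma}\label{lem3.1}
Let $\Phi$ be a bounded function on $E$ or on $E_H$, such that $\sum\Phi f^2\le\cE(f)$ for all $f\in\ell^2$. Then the walk on that graph satisfies, for all $x$ and $n$,
\begin{equation}\label{3.1}
\EE_x\Big[\exp\sum_{k=0}^n\Phi(X_k)\Big]\le e\,\big(N^d(2n+1)\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Taking for $f$ the indicator of a point shows that $\Phi\le1$. For general $f$ we have $\langle f,\sP f\rangle\le\sum(1-\Phi)f^2\le\sum e^{-\Phi}f^2$. The symmetric operator $M=e^{\Phi/2}\,\sP\,e^{\Phi/2}$ has a non-negative kernel, so this bounds its norm by $1$. The left-hand side of (\ref{3.1}) is $e^{\Phi(x)/2}M^n(e^{\Phi/2}1_R)(x)$, where $R$ is the set of at most $N^d(2n+1)$ points within $n$ steps of $x$. The claim follows.
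\end{proof}

Let $Q$ be a cube of side $R$ in $\IT$, or $\IT$ itself, in which case $R=N$. Suppose that $Q$ contains the projection of $B_x$, and let $\Sigma$ be the product of $Q$ with the $L$ heights of $B_x$. If $\bar f$ is the mean of $f$ on a layer of $\Sigma$ and $0<\eta<1$, then $f^2\le(1+\eta)\bar f^2+2\eta^{-1}(f-\bar f)^2$. The Poincar\'e inequality on $Q$ therefore gives
\begin{equation}\label{3.2}
\langle f^2\rangle_{B_x}\le(1+\eta)\langle f^2\rangle_\Sigma+c\,\eta^{-1}R^2L^{-D}\,\|\nabla_{\rm hor}f\|^2_\Sigma ,
\end{equation}
where the last norm involves only the horizontal edges of $\Sigma$.

\begin{lemma}\label{lem3.2}
Fix $K$ and $\eta\in(0,1)$. Let $L=[N/10K]$, and let $\Sigma_x$ be the union of the layers which meet $B_x$. Then for large $N$ and all $x,x'\in E$,
\begin{equation}\label{3.3}
P_{x'}\big[\ell_n(B_x)>(1+\eta)\,\ell_n(\Sigma_x)+\eta\ \mbox{ for some } n\le N^{3d}\big]\le e^{-CN^{d-1}}.
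\end{equation}
\end{lemma}

\begin{proof}
By (\ref{3.2}), Lemma \ref{lem3.1} applies to $\Phi=C'N^{d-1}\big(1_{B_x}/|B_x|-(1+\eta)1_{\Sigma_x}/|\Sigma_x|\big)$ when $C'$ is small. Use the Chebyshev inequality and sum over $n$.
\end{proof}

\begin{proposition}\label{prop3.3}
If $t_N/N^d\to\infty$ and $t_N/N^{2d}\to0$, then
\begin{equation}\label{3.4}
\limsup_N\ \frac{t_N}{N^{2d}}\,\log P[T_N\le t_N]\le-\frac{u_*^2}{2D}.
\end{equation}
\end{proposition}

\begin{proof}
Write $t=t_N=wN^d$, so that $w\to\infty$ and the speed is $N^d/w\to\infty$. Fix $0<u<u_*$, any $v>u_*$, and a small $\eta>0$. Let $K,\beta$ be given by Proposition \ref{prop2.2}, and put $\theta=u/w$. Passing to subsequences, we may assume that one of the following two cases holds for all $N$.

\medskip\noindent
{\it First case: $w\le N^{d-3\beta/4}$.} Let $L=[w^{1/(d-\beta/2)}]$, so that $L\to\infty$, $L/w\to0$ and $L/N\to0$. Let $R=3KL$. We consider the columns above the points $y\in R\IZ^d\cap[0,N-R]^d$, except $y=0$. Their number $m$ is equivalent to $(N/R)^d$, and
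\begin{equation}\label{3.5}
m\log w\ll N^d/w\ll mL^\beta .
\end{equation}

The points of these columns split into $3K$ separated sets, according to their height modulo $R$. In each set at most $t+1$ points are reached by time $t$. Let $k=\lceil\eta m/3K\rceil$. By Proposition \ref{prop2.2}, the probability that at least $\eta m$ of the reached points are bad is at most
\[
3K\binom{t+1}{k}e^{-kL^\beta}\le3K\big(CwL^de^{-L^\beta}\big)^k\le e^{-kL^\beta/2},
\]
which is negligible by (\ref{3.5}). Outside this event, Lemma \ref{lem2.1} shows that on $\{T_N\le t\}$ at least $(1-\eta)m$ columns contain a point $x$ with $\ell_t(B_x)>u$.

We project the walk to $E_H$, with $H=L\lceil w^2\rceil$. This can only increase the densities of the boxes. In $E_H$ there are at most $(H/L+1)^m=e^{o(N^d/w)}$ ways to choose a set $F$ which has at most one point in each column. It remains to bound, for a fixed such $F$ with $|F|\ge(1-\eta)m$, the probability that $\ell_t(B_x)>u$ for all $x\in F$.

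Let $g$ be a function on $\IZ/H\IZ$. Summing the increments of $g^2$ along the two arcs between a minimum and a maximum of $g^2$, we get $\max g^2\le\|g\|^2/H+\|g\|\,\|\nabla g\|$. Hence
\begin{equation}\label{3.6}
2\theta\max g^2\le\|\nabla g\|^2+(\theta^2+2\theta/H)\,\|g\|^2 .
\end{equation}
For $x\in F$ above $y$, let $Q=y+[0,R)^d$. We sum (\ref{3.6}) over the vertical lines above $Q$ and combine the result with (\ref{3.2}). The coefficient of the horizontal gradient is at most $C\theta R^{d+2}L^{-D}\le C'L/w$, which tends to zero. So for large $N$,
\[
\frac{2\theta R^d}{1+\eta}\,\langle f^2\rangle_{B_x}\le\|\nabla f\|^2+(\theta^2+2\theta/H)\,\|f\|^2,
\]
with both norms restricted to $Q\times(\IZ/H\IZ)$. These sets are disjoint for distinct $x\in F$. Therefore Lemma \ref{lem3.1} applies to
\[
\Phi=\frac{\theta R^d}{D(1+\eta)}\sum_{x\in F}\frac{1_{B_x}}{|B_x|}-\frac{\theta^2+2\theta/H}{2D}.
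\]
When all the densities exceed $u$,
\[
\sum_{n=0}^t\Phi(X_n)\ge\frac{u^2N^d}{Dw}\Big(\frac{1-\eta}{1+\eta}-\frac12-o(1)\Big).
\]
The right-hand side of (\ref{3.1}) is polynomial in $N$, whereas $N^d/w\ge N^{3\beta/4}$. The Chebyshev inequality now yields (\ref{3.4}), on letting $\eta\to0$ and $u\to u_*$.

\medskip\noindent
{\it Second case: $w>N^{d-3\beta/4}$.} Let $L=[N/10K]$, and consider the single column above $([N/2],0,\dots,0)$. Define $u_0$ by $(1+\eta)u_0+\eta=u$. Lemma \ref{lem2.1}, Proposition \ref{prop2.2} and Lemma \ref{lem3.2} show that
\begin{equation}\label{3.7}
P[T_N\le t]\le P[\tau(u_0)\le t]+e^{-CN^\beta}.
\end{equation}
The last term is negligible, since $N^d/w<N^{3\beta/4}$.

Fix a large $M$. Let $j=[Mw]$, and let $k$ be the largest integer with $kj<u_0N^d$, so that $k\to\infty$. Up to time $\tau(j/N^d)$ no layer is visited more than $j$ times. By the strong Markov property, $\tau(u_0)$ is thus at least the sum of $k$ independent copies of $\tau(j/N^d)$. With $\lambda=\theta^2/2D$ we get
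\[
P[\tau(u_0)\le t]\le e^{\lambda t}\,\EE\big[e^{-\lambda\tau(j/N^d)}\big]^k .
\]
By (\ref{1.2}) and (\ref{1.3}) the last expectation has a limit, which is less than $\exp\{-(1-\eta)uM/D\}$ when $M$ is large. Hence
\[
\log P[\tau(u_0)\le t]\le\frac{N^d}{Dw}\Big(\frac{u^2}2-(1-\eta)\,uu_0+o(1)\Big),
\]
and (\ref{3.4}) follows again on letting $\eta\to0$ and $u\to u_*$.
\end{proof}

\section{Early disconnection: the lower bound}

In this section we carry out step c). The walk is made to build a density slightly above $u_*$ near $\IT\times\{0\}$, with a vertical profile close to the optimizer in (\ref{3.6}). When this profile is much thinner than $N$, the layer is treated patch by patch.

\begin{proposition}\label{prop4.1}
If $t_N/N^d\to\infty$ and $t_N/N^{2d}\to0$, then
\begin{equation}\label{4.1}
\liminf_N\ \frac{t_N}{N^{2d}}\,\log P[T_N\le t_N]\ge-\frac{u_*^2}{2D}.
\end{equation}
\end{proposition}

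\begin{proof}
Write again $t_N=wN^d$. Fix $v'>v>u_*$, any $u<u_*$, the corresponding $K$, and a small $\eta>0$. By approximating $e^{-(|s|-\eta)_+}$, we find an integer $M\ge1/\eta$ and an even piecewise linear function $\psi$ with the following properties. It is non-increasing on $\IR_+$, equals $1$ on $[-\eta,\eta]$, is positive exactly on $(-M,M)$, and
\[
1\le\int\psi^2\le1+3\eta,\qquad\int\psi'^2\le1+3\eta .
\]
Let $\chi$ be the even function which equals $1$ on $[0,M^2+1]$, vanishes from $M^2+M$ on, and is linear in between. We set
\[
r=\big[w/(v'(1+c_0\eta))\big],\qquad\rho=r\wedge N,\qquad L=[\eta\rho/10K],
\]
where $c_0$ depends only on $d$ and is chosen below. Note that $L\to\infty$ and $r/\rho^d\to0$.

If $N\ge M^3r$, the \emph{patch} is $[-M^2r,M^2r]^d\times\{0\}$, and $f(y,z)=\psi(z/r)\prod_i\chi(y_i/r)$. If $N<M^3r$, the patch is $\IT\times\{0\}$, and $f(y,z)=\psi(z/r)$. In both cases $\IT\times\{0\}$ is covered by $q$ translates of the patch, where for large $N$
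\begin{equation}\label{4.2}
q\,\|f\|^2\le(1+c\eta)\,rN^d,\qquad q\,\cE(f)\le(1+c\eta)\,\frac{N^d}{2Dr}.
\end{equation}
Moreover $\|f\|^2$ is of order $r\rho^d$, and $\cE(f)$ is of order $\rho^d/r$, which tends to infinity.

\medskip
Consider the chain on $\{f>0\}$ which jumps from $x$ to a neighbor $x'$ with probability $f(x')/(2D\,\sP f(x))$. It is reversible for $\pi=f\,\sP f/F$, where $F=\langle f,\sP f\rangle\sim\|f\|^2$. Its Dirichlet form is $\cD/F$, with
\[
\cD(g)=\frac1{2D}\sum_{\{x,x'\}}f(x)f(x')\,\big(g(x)-g(x')\big)^2,
\]
the sum running over edges. For large $N$ we have $\sP f\le2f$ on $\{f>0\}$, so that $\pi\le3\mu$, where $\mu=f^2/\|f\|^2$. Let $\widetilde P$ be the law of the stationary chain, and let $n=[v'F]$. We claim that for $x$ in the patch,
\begin{equation}\label{4.3}
\widetilde P[\ell_n(B_x)\le v]\le Cr/\rho^d .
\end{equation}

Indeed $\pi=1/F$ on $B_x$, so the mean of $\ell_n(B_x)$ is at least $v'$. By the spectral theorem, its variance is at most $2(n+1)$ times the supremum over $g$ of ${\rm Cov}_\pi(1_{B_x}/|B_x|,g)^2\,F/\cD(g)$. This covariance equals $(\langle g\rangle_{B_x}-\pi(g))/F$. So (\ref{4.3}) follows from the Chebyshev inequality once we show that
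\begin{equation}\label{4.4}
\big(\langle g\rangle_{B_x}-\pi(g)\big)^2\le Cr\rho^{-d}\,\cD(g).
\end{equation}

Consider weights $p(i)$ which do not increase with $|i|$, on an interval of at most $R$ integers containing $0$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{4.5}
\sum_ip(i)\big(g(i)-g(0)\big)^2\le R^2\sum_i\big(p(i)\wedge p(i+1)\big)\big(g(i+1)-g(i)\big)^2 .
\end{equation}
The measure $\mu$ is a product measure. Let $\bar g(z)$ and ${\rm var}(z)$ be the mean and the variance of $g(\cdot,z)$ under its horizontal factor. We may assume that $\bar g(0)=0$. Applying (\ref{4.5}) in each horizontal direction and tensorizing gives the first inequality below, and Jensen's inequality gives the second:
\begin{align*}
&\sum_z\psi(z/r)^2\,{\rm var}(z)\le C\rho^{2-d}\,\cD(g),\\
&\sum_z\big(\psi(z/r)\wedge\psi((z+1)/r)\big)^2\big(\bar g(z+1)-\bar g(z)\big)^2\le C\rho^{-d}\,\cD(g).
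\end{align*}
With (\ref{4.5}) in the vertical direction we deduce that $\pi(g^2)\le3\mu(g^2)\le Cr\rho^{-d}\cD(g)$. Since $L$ is of order $\rho$, we also get
\[
\langle g^2\rangle_{B_x}\le\frac CL\sum_{0\le z<L}\big({\rm var}(z)+\bar g(z)^2\big)\le C\rho^{1-d}\,\cD(g).
\]
This proves (\ref{4.4}), and hence (\ref{4.3}).

\medskip
The patch is covered by at most $C$ boxes $B_x$ with $x$ in the patch. On each corresponding set $U_x\cup\partial U_x$ the chain moves like simple random walk. It starts outside all these sets with probability at least $1-7\eta$. Let $\cA$ be the event that $f(X_n)>0$ and that no path in $V_n$ starting in the patch has diameter more than $4L$. We apply Proposition \ref{prop2.2} to each $x$ separately, and use (\ref{2.2}) and (\ref{4.3}). This gives $\widetilde P[\cA]\ge1-8\eta$ for large $N$.

Up to time $n$, the relative entropy of $\widetilde P$ with respect to the law $P_\pi$ of simple random walk started from $\pi$ is
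\[
n\sum\pi\log\frac f{\sP f}\le n\sum\pi\Big(\frac f{\sP f}-1\Big)=\frac{n\,\cE(f)}F\le v'\cE(f).
\]
The entropy inequality thus shows that
\begin{equation}\label{4.6}
P_\pi[\cA]\ge\exp\Big\{-\frac{v'\cE(f)+\log2}{1-8\eta}\Big\}.
\end{equation}

Start simple random walk within distance $Cr$ of the patch. By the local limit theorem, the sum of its laws at times $r^2$ and $r^2+1$ is at least $C'\pi$. After one of these two times it therefore realizes $\cA$ with probability at least $\frac12C'P_\pi[\cA]$.

Order the $q$ patches so that consecutive ones are adjacent, and let the walk realize the translates of $\cA$ one after the other. At the end no long vacant path meets $\IT\times\{0\}$, so the cylinder is disconnected. The time used is at most $q(n+r^2+1)$. By (\ref{4.2}), and since $r^2\ll n$, this is at most $t_N$ when $c_0$ is large enough. Using (\ref{4.2}) and (\ref{4.6}) we conclude that for large $N$,
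\[
\log P[T_N\le t_N]\ge-q\Big(\frac{v'\cE(f)}{1-8\eta}+C\Big)\ge-(1+c\eta)\,\frac{v'^2N^d}{2Dw}.
\]
Letting $\eta\to0$ and $v'\to u_*$ proves (\ref{4.1}).
\end{proof}

\section{Late disconnection}

This section carries out step d) and completes the proof of Theorem \ref{theo1.1}. The main point is the following proposition.

\begin{proposition}\label{prop5.1} $(\lambda>\lambda_*)$

\medskip
For large $N$ one has $\EE[\exp\{\lambda T_N/N^{2d}\}]=\infty$.
\end{proposition}

\begin{proof}
Choose $u_0<u_*$ such that $\lambda>\lambda_0:=2Dj_0^2/u_0^2$. Then choose $\eta>0$ such that $u:=(1+\eta)u_0+\eta<u_*$, and any $v>u_*$.

\medskip
We begin with Brownian motion. Let $\Theta$ be its hitting time of $H\ge3$. Let $\cB$ be the event that it stays above $-1$ until $\Theta$, that $D\,\sL(a,\Theta)<u_0$ for all $a$, and that $D\,\sL(a,\Theta)<u_0/2$ for $a\in[-1,0]\cup[H-1,H]$. We claim that
\begin{equation}\label{5.1}
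\lim_{H\to\infty}\EE^W\big[e^{\lambda D\Theta},\,\cB\big]=\infty .
\end{equation}
By the first Ray--Knight theorem, $s\mapsto\sL(H-s,\Theta)$ is distributed on $[0,H]$ as $|\xi_s|^2$, with $\xi$ a planar Brownian motion started at $0$. It then continues as a squared Bessel process of dimension $0$. Its integral is $\Theta$. Let $\Delta$ be the disc $\{|x|^2<u_0/D\}$. The expectation in (\ref{5.1}) is therefore at least a constant times
\[
\EE\Big[\exp\Big\{\lambda D\int_0^H|\xi_s|^2ds\Big\},\ \xi_{[0,H]}\subseteq\Delta,\ \xi_{[0,1]}\subseteq\tfrac12\Delta,\ \xi_H\in\tfrac12\Delta\Big].
\]
The function $\varphi(x)=J_0(j_0D|x|^2/u_0)$ is positive in $\Delta$, vanishes on its boundary, and solves $\frac12\nabla^2\varphi+\lambda_0D|x|^2\varphi=0$. Using it as a test function, we see that the top Dirichlet eigenvalue of $\frac12\nabla^2+\lambda D|x|^2$ in $\Delta$ is positive. By the Feynman--Kac formula the last expectation grows exponentially in $H$, which proves (\ref{5.1}). We fix an integer $H\ge3$ for which the expectation in (\ref{5.1}) exceeds $5$.

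\medskip
We return to the walk. Let $R_j$ be the hitting time of height $jHN^d$, and call the path between $R_j$ and $R_{j+1}$ the \emph{$j$-th piece}, $j\ge0$. Let $\cB_j$ be the event that this piece
\begin{itemize}
\item stays above height $(jH-1)N^d$,
\item produces a density less than $u_0$ in every layer, and
\item produces a density less than $u_0/2$ in the layers with height in $[jH-1,jH]\,N^d$ or in $[(j+1)H-1,(j+1)H]\,N^d$.
\end{itemize}
When consecutive events $\cB_j$ occur, the corresponding pieces together produce a density less than $u_0$ in every layer. On $\cB_j$ we have $R_{j+1}-R_j\le u_0(H+2)N^{2d}$. The variables
\[
Y_j=\exp\{\lambda(R_{j+1}-R_j)/N^{2d}\}\,1_{\cB_j}
\]
are thus bounded by a constant $C_0$. By (\ref{1.2}) and the choice of $H$, their mean is at least $4$ for large $N$.

Take $\kappa,K$ from Proposition \ref{prop2.2}, let $L=[N/10K]$, and consider the column above $([N/2],0,\dots,0)$. The \emph{$j$-th group} consists of its points with height in $[jH-2,(j+1)H-2)\,N^d$. Let $\cO_j$ be the event that every $x$ in this group is good and satisfies $\ell_{R_{j+1}}(B_x)\le u$. We set
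\[
a_k=\EE\Big[\prod_{j<k}Y_j\,1_{\cO_j}\Big],\qquad a_0=1 .
\]
Suppose that $\cB_j\cap\cO_j$ occurs for all $j<k$. Then the points of the column reached by time $R_{k-1}$ belong to the groups $0,\dots,k-1$. Moreover the boxes of the $j$-th group are not visited by the pieces $j+1,\dots,k-1$. Lemma \ref{lem2.1} shows that $T_N>R_{k-1}$. Hence $\EE[\exp\{\lambda T_N/N^{2d}\}]\ge a_k/C_0$ for all $k\ge1$, and it suffices to prove that $a_k\to\infty$.

\medskip
Some care is needed, because being good depends on the whole future of the walk. Let $z_k=kHN^d-[\frac32N^d]$. Let $\cH_k$ be the $\sigma$-algebra generated by the path up to time $R_k$ and by the successive portions of the later path which lie at heights at most $z_k$. The product defining $a_k$ is $\cH_k$-measurable.

Given $\cH_k$, the missing portions of the path are independent walks, each conditioned on the point $x'$ where it enters $\IT\times\{z_k\}$. Such a walk is the Doob transform of simple random walk by $x\mapsto P_x[\mbox{the entrance point is }x']$. At heights above $z_k+N^d/4$ this function equals $(1+o(1))N^{-d}$, uniformly in $x$ and $x'$, see (2.2) of \cite{SzDom}. This has two consequences for large $N$. First,
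\begin{equation}\label{5.2}
\EE[Y_k\,|\,\cH_k]\ge3 .
\end{equation}
Second, for all $k\ge1$,
\begin{equation}\label{5.3}
P[\cB_{k-1}\cap\cB_k\cap\cO_k^c\,|\,\cH_{k-1}]\le C_0^{-2}.
\end{equation}

To see (\ref{5.3}), let $x$ be one of the at most $CN^{d-1}$ points of the $k$-th group. Neither $U_x$ nor $\Sigma_x$ is visited before $R_{k-1}$. Under the conditional law the density of each excursion at $x$ is changed only by a factor $1+o(1)$. By (\ref{2.6}) the path is still $\kappa$-regular for $\{x\}$, so $x$ is bad with conditional probability at most $e^{-L^\beta}$.

Further, on $\cB_{k-1}\cap\cB_k$ we have $\ell_{R_{k+1}}(\Sigma_x)\le u_0$. If in addition $\ell_{R_{k+1}}(B_x)>u$, then the event in (\ref{3.3}) occurs for the walk after $R_{k-1}$. The conditioning changes the probability of this scenario by at most a factor $2$. Summing over $x$ proves (\ref{5.3}).

The same bounds without conditioning give $P[\cB_0\cap\cO_0^c]\le C_0^{-1}$, so that $a_1\ge2$. By (\ref{5.2}) and (\ref{5.3}), $a_{k+1}\ge3a_k-a_{k-1}$ for $k\ge1$. By induction $a_{k+1}\ge2a_k$, and the proposition follows.
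\end{proof}

\noindent
{\it Proof of Theorem \ref{theo1.1}:} Propositions \ref{prop3.3} and \ref{prop4.1} give (\ref{1.5}). A finite set which contains an interface is an interface. The Markov property thus implies that
\begin{equation}\label{5.4}
P[T_N>s+t]\le P[T_N>s]\,P[T_N>t].
\end{equation}
Let $\lambda>\lambda_*$. If $P[T_N>t]<e^{-\lambda t/N^{2d}}$ held for some $t\ge1$, then by (\ref{5.4}) the expectation in Proposition \ref{prop5.1} would be finite. So for large $N$ we have $P[T_N>t]\ge e^{-\lambda t/N^{2d}}$ for all $t$.

The right-hand side of (\ref{1.3}) is an even function of $\theta$, analytic in $\{|\theta b/2|<j_0\}$ because $j_0<\pi$. Hence $\zeta(u_*/\sqrt D)$ has finite exponential moments of all orders below $\lambda_*$. Given $0<\lambda<\lambda_*$, we can therefore find an integer $\gamma$ with $W[\zeta(u_*/\sqrt D)\ge\gamma]<e^{-\lambda\gamma}$. By (\ref{0.2}) and (\ref{5.4}), for large $N$ and all $t$,
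\[
P[T_N>t]\le e^{\lambda\gamma}\,e^{-\lambda t/N^{2d}}.
\]
This completes the proof of (\ref{1.6}). It also provides the uniform integrability which turns (\ref{0.2}) into the convergence of exponential moments. \hfill$\square$

\medskip
The right-hand side of (\ref{1.3}) equals $1-\frac{11}{96}\theta^2b^2+O(\theta^4)$. So $\zeta(b)$ has mean $\frac{11}{48}b^2$, and (\ref{0.5}) follows.

\section{Roughness of the first interface}

This section carries out step e). We fix $K$ so that (\ref{2.6}) holds with $\kappa=\frac12$, and set
\[
L=[N/10K],\qquad\ve=N^{-(d-1)/2}\log N .
\]
The comparison of Section 2 loses a fixed amount in the level. Here we can only afford to lose $\ve$. We achieve this through the concentration of soft local times along a Markov chain, an idea taken from \cite{CT}.

\begin{lemma}\label{lem6.1}
Let $x=(y,z)\in E$ and $a\in[u_*/2,2u_*]$. Let $G$ be an increasing collection of subsets of $A_x$. Then for large $N$,
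\begin{align}
P[X_{[0,\tau^z(a)]}\cap A_x\notin G]&\le\IP[\cI^{a-2\ve}\cap A_x\notin G]+e^{-c(\log N)^2},\label{6.1}\\
P[X_{[0,\tau^z(a)]}\cap A_x\in G]&\le c'\ve^{-1}\,\IP[\cI^{a+2\ve}\cap A_x\in G]+e^{-c(\log N)^2}.\label{6.2}
\end{align}
\end{lemma}

\begin{proof}
Write $A=A_x$ and $U=U_x$. We first let the walk start at any point outside $U$, and construct a coupling under which, except with probability $e^{-c(\log N)^2}$,
\begin{equation}\label{6.3}
\cI^{a-\ve}\cap A\subseteq X_{[0,\tau^z(a)]}\cap A\subseteq\cI^{a+\ve}\cap A .
\end{equation}

Let $g_U$ be the Green function killed outside $U$, and let $e_{A,U}$ be the unique measure on $A$ with $g_Ue_{A,U}=1$ on $A$. Its mass $\Gamma$ is of order $N^{d-1}$. Cut the path into cycles at the ends of the successive excursions at $x$. By (\ref{2.6}) the endpoints of the cycles form a Markov chain which satisfies Doeblin's condition, uniformly in $N$.

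Under the stationary law of this chain, the mean occupation measure of a cycle is invariant for the walk, and hence constant. On $A$ it equals $g_U$ applied to the entrance law. So the stationary entrance law is $e_{A,U}/\Gamma$, and the constant is $1/\Gamma$. For the same reason, the interlacement trajectories up to level $b$ make on average $b\,e_{A,U}(x')$ excursions from $x'\in A$.

We generate the excursions of the walk and those of the interlacement by soft local times from one Poisson process. Its intensity is the product of Lebesgue measure with the law of the stopped walk started from $e_{A,U}$. When an excursion has conditional entrance law $p$, it increases the soft local time at $x'$ by $p(x')/e_{A,U}(x')$ times an independent standard exponential variable. By (\ref{2.6}), $p(x')/e_{A,U}(x')\le c/\Gamma$.

For the walk, this increment has stationary mean $1/\Gamma$ and exponential tails at scale $1/\Gamma$. The same holds for the increment of $\ell^z$ during a cycle. Indeed, starting in layer $z$, the walk makes on average at most $cN$ visits to this layer before it leaves $\IT\times(z-N,z+N)$, and it enters $A$ in the meantime with probability at least $c'$.

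By Doeblin's condition, the Poisson equations for these increments have solutions bounded by $c/\Gamma$. The centered sums are thus martingales up to an error $c/\Gamma$. We apply the exponential Chebyshev inequality and sum over $m$ and $x'$. Except with probability $e^{-c(\log N)^2}$, for all $m\le3u_*\Gamma$, the soft local time and $\ell^z$ after $m$ cycles are both within $\ve/5$ of $m/\Gamma$.

For the interlacement, the soft local time at $x'$ at level $a\pm\ve$ is a compound Poisson variable with mean $a\pm\ve$, whose terms have exponential tails at scale $1/\Gamma$. It is within $\ve/5$ of its mean for all $x'$, with the same bound on the exceptional probability. A larger soft local time collects more excursions, and $1/\Gamma\ll\ve$. This proves (\ref{6.3}).

\medskip
If $0\notin U$ the lemma follows. If $0\in U$, we apply (\ref{6.3}) to the walk after its first exit from $U$, conditionally on the initial segment. This segment adds less than $\ve$ to $\ell^z$, except with probability $e^{-c\sqrt N}$, which gives (\ref{6.1}). Finally, an independent interlacement at level $\ve$ visits $0$ with probability at least $c\ve$, and it then contains a copy of the initial segment. This gives (\ref{6.2}).
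\end{proof}

From now on $\log N\le h\le N/\Lambda^2$, and we write $\sigma=h^{-(d-1)/2}$. Uniformly in $h$, we have $\sigma\to0$ and $\ve/\sigma\to0$.

We recall Theorem 1.1 of \cite{PT}. Consider two increasing, resp.~decreasing, events for $\cI^a$, which depend on finite sets at distance $s$, the smaller diameter being $r$. For $\delta\in(0,1)$, the probability of their intersection is at most the product of their probabilities at level $(1+\delta)a$, resp.~$(1-\delta)a$, plus $c(r+s)^D\exp\{-c'\delta^2as^{D-2}\}$.

Let $m\ge\log N$. Consider events $G_1,\dots,G_m$, all increasing, resp.~all decreasing, which depend on subsets of $B(0,N)$ at mutual distance at least $m^8h$. We apply the above inequality $m-1$ times, with $\delta=\sigma/(8u_*m)$. For large $N$ and $a\in[u_*/2,2u_*]$ this yields
\begin{equation}\label{6.4}
\IP\Big[\cI^a\in\bigcap_iG_i\Big]\le\prod_i\IP[\cI^{a\pm\sigma}\in G_i]+e^{-m^2},
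\end{equation}
with the sign $+$ for increasing and $-$ for decreasing events.

\medskip
We introduce crossing probabilities and a finite-size critical level:
\begin{equation}\label{6.5}
\begin{split}
p(r,a)&=\IP[\mbox{a path in $\cV^a$ joins $B(0,r)$ to $S(0,3r)$}],\\
u_N&=\inf\{a;\ p(L,a)\le N^{-10d}\}.
\end{split}
\end{equation}
The function $p(L,\cdot)$ is continuous and non-increasing, so $p(L,u_N)\le N^{-10d}$. By the definition of $u_*$ and (\ref{1.4}), $u_N\to u_*$. The next proposition shows that $u_N$ is still critical when seen from scale $h$, with a margin of order $\sigma$. We set $m=\lceil(\log N)^2\rceil$, so that $\Lambda=m^{200D}$.

\begin{proposition}\label{prop6.2}
For large $N$, all $h$ as above, and any $h$-plate in $\IZ^D$,
\begin{equation}\label{6.6}
\IP[\mbox{the plate contains no path in $\cV^{u_N+3\sigma}$ joining its large faces}]\le e^{-m}.
\end{equation}
\end{proposition}

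\begin{proof}
We first show that
\begin{equation}\label{6.7}
p(h,u_N+4\sigma)\ge m^{-20D}.
\end{equation}
Suppose that this fails. At two levels $a,a'$, the laws of the configuration in $B(0,3h)$ differ only through the Poisson number of trajectories. The second moment at level $a$ of their likelihood ratio is $\exp\{(a-a')^2\,{\rm cap}(B(0,3h))/a\}$. For $a=u_N+4\sigma$ and $a'=u_N-2\sigma$ this is bounded, because the capacity is at most $ch^{d-1}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{6.8}
p(h,u_N-2\sigma)\le c\,m^{-10D}.
\end{equation}

Consider a path from $x_0\in B(0,L)$ to $S(0,3L)$. For $1\le i\le m$, pick $x_i\in h\IZ^D$ within distance $h$ of its first point on $S(x_0,2im^8h)$. The path joins $B(x_i,h)$ to $S(x_i,3h)$ for each $i$, and the boxes $B(x_i,3h)$ are at mutual distance at least $m^8h$. There are at most $cN^D(cm^9)^{Dm}$ choices for $x_0,\dots,x_m$. By (\ref{6.4}) and (\ref{6.8}), for large $N$,
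\[
p(L,u_N-\sigma)\le cN^D(cm^9)^{Dm}\big((c\,m^{-10D})^m+e^{-m^2}\big)\le N^{-10d}.
\]
This contradicts the definition of $u_N$, and (\ref{6.7}) is proved.

\medskip
A path from $B(0,h)$ to $S(0,3h)$ crosses, in the short direction, one of $2D$ boxes congruent to $[-3h,3h]^d\times[0,h]$. By (\ref{6.7}), such a box is crossed by $\cV^{u_N+4\sigma}$ with probability at least $m^{-20D}/2D$. Let $m'=m^{20D+2}$. Since $\Lambda\ge10\,m'^9$, the plate contains $m'$ such boxes, parallel to it and at mutual distance at least $m'^8h$. By (\ref{6.4}), with $m'$ in place of $m$, the probability in (\ref{6.6}) is at most
\[
(1-m^{-20D}/2D)^{m'}+e^{-m'^2}\le e^{-m}.\qedhere
\]
\end{proof}

\noindent
{\it Proof of Theorem \ref{theo1.2}:} By (\ref{1.2}) we may assume that $\tau(2u_*)\le N^{3d}$. Cover each layer with height $|z|\le N^{3d}$ by at most $c$ boxes $B(x,L)$ centered in that layer. By (\ref{6.1}) and (\ref{6.5}), with probability tending to $1$, no such box is joined to $S(x,3L)$ by a vacant path at time $\tau^z(u_N+2\ve)$. On this event the cylinder is disconnected at time $\tau(u_N+2\ve)$, so that
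\begin{equation}\label{6.9}
\ell^*_{T_N}\le u_N+3\ve .
\end{equation}

Any time $n$ as in (\ref{1.7}) then satisfies $n<\tau(u_N+2\sigma)\le N^{3d}$. A plate with no point of height in $[-N^{3d},N^{3d}]$ has not been visited, and is pierced. Now consider a plate containing a point $x=(y,z)$ with $|z|\le N^{3d}$. It lies in $A_x$. By (\ref{6.2}) and Proposition \ref{prop6.2}, the probability that it is not pierced at time $\tau^z(u_N+2\sigma)$ is at most $e^{-c(\log N)^2}$. The number of such plates and of values of $h$ is polynomial in $N$. Since $n<\tau^z(u_N+2\sigma)$ for every $z$, the theorem follows. \hfill$\square$

\begin{remark}\label{rem6.3} \rm ~

\medskip\noindent
1) We expect that for $d=2,3,4$ the smallest height of an interface in $X_{[0,T_N]}$ is of order $N$, and that it is much larger for large $d$. An upper bound would seem to require upper bounds on the correlation length of the vacant set near $u_*$, which our arguments do not provide.

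\medskip\noindent
2) When $t=wN^d$ with $w$ fixed, the cost of early disconnection should depend on the lattice at the microscopic scale. Theorem \ref{theo1.1} only identifies its behavior as $w\to\infty$.

\medskip\noindent
3) The proof of Proposition \ref{prop5.1} suggests that the walk conditioned never to disconnect the cylinder is ballistic, with a speed of order $N^{-d}$. We have not constructed this process. \hfill$\square$
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} I.~Benjamini and N.~Berestycki. Random paths with bounded local time. {\it J. Eur. Math. Soc.} 12 (2010).

\bibitem{Bor} A.N.~Borodin. On the asymptotic behavior of local times of recurrent random walks with finite variance. {\it Theory Probab. Appl.} 26 (1982).

\bibitem{CT} J.~\v{C}ern\'y and A.~Teixeira. Random walks on torus and random interlacements: macroscopic coupling and phase transition. {\it Ann. Appl. Probab.} 26 (2016).

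\bibitem{CDPR} C.~Chalhoub, A.~Drewitz, A.~Pr\'evost and P.-F.~Rodriguez. Universality classes for percolation models with long-range correlations. Preprint (2024).

\bibitem{CCFS} J.T.~Chayes, L.~Chayes, D.S.~Fisher and T.~Spencer. Finite-size scaling and correlation lengths for disordered systems. {\it Phys. Rev. Lett.} 57 (1986).

\bibitem{CGPV} F.~Comets, C.~Gallesco, S.~Popov and M.~Vachkovskaia. On large deviations for the cover time of two-dimensional torus. {\it Electron. J. Probab.} 18 (2013).

\bibitem{DS} A.~Dembo and A.-S.~Sznitman. On the disconnection of a discrete cylinder by a random walk. {\it Probab. Theory Relat. Fields} 136 (2006).

\bibitem{DV} M.D.~Donsker and S.R.S.~Varadhan. Asymptotics for the Wiener sausage. {\it Comm. Pure Appl. Math.} 28 (1975).

\bibitem{DGRST} H.~Duminil-Copin, S.~Goswami, P.-F.~Rodriguez, F.~Severo and A.~Teixeira. Phase transition for the vacant set of random walk and random interlacements. arXiv:2308.07919.

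\bibitem{Eis} N.~Eisenbaum. Un th\'eor\`eme de Ray--Knight li\'e au supremum des temps locaux browniens. {\it Probab. Theory Relat. Fields} 87 (1990).

\bibitem{Law} G.F.~Lawler. {\it Intersections of Random Walks}. Birkh\"auser, 1991.

\bibitem{Li} X.~Li. A lower bound for disconnection by simple random walk. {\it Ann. Probab.} 45 (2017).

\bibitem{LLW} X.~Li, Y.~Liu and Y.~Wang. Sharp asymptotics of disconnection time of large cylinders by simple and biased random walks. arXiv:2409.17900.

\bibitem{PT} S.~Popov and A.~Teixeira. Soft local times and decoupling of random interlacements. {\it J. Eur. Math. Soc.} 17 (2015).

\bibitem{SzUp} A.-S.~Sznitman. Upper bound on the disconnection time of discrete cylinders and random interlacements. {\it Ann. Probab.} 37 (2009).

\bibitem{SzDom} A.-S.~Sznitman. On the domination of random walk on a discrete cylinder by random interlacements. {\it Electron. J. Probab.} 14 (2009); arXiv:0907.2184.

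\bibitem{SzRI} A.-S.~Sznitman. Vacant set of random interlacements and percolation. {\it Ann. of Math.} 171 (2010).

\bibitem{SzDisc} A.-S.~Sznitman. Disconnection, random walks, and random interlacements. {\it Probab. Theory Relat. Fields} 167 (2017).

\bibitem{Wei} A.~Weinrib. Long-range correlated percolation. {\it Phys. Rev. B} 29 (1984).

\bibitem{WH} A.~Weinrib and B.I.~Halperin. Critical phenomena in systems with long-range-correlated quenched disorder. {\it Phys. Rev. B} 27 (1983).

\bibitem{Win} D.~Windisch. On the disconnection of a discrete cylinder by a biased random walk. {\it Ann. Appl. Probab.} 18 (2008).

\end{thebibliography}

\end{document}
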